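\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
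\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\legen}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Sparse forms that represent the same primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev density theorem decides which primes two binary quadratic forms have in common. It gives no information about polynomials such as $x^2+z^4$, whose prime values have density zero. Using the recent proof of the Riemann hypothesis for Hecke characters of finite order, we prove a Chebotarev theorem for the primes $Q(x,z^2)$, for every primitive positive definite form $Q$ and every finite Galois extension of its quadratic field. In particular, infinitely many primes $x^2+z^4$ split completely in any given number field. We also find all pairs of irreducible binary cubic forms that represent the same primes outside of a finite set.
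\end{abstract}

\maketitle

\section{Introduction}

The primes $101=10^2+1^4=3^2+23\cdot 2^2$ and $821=14^2+5^4=27^2+23\cdot 2^2$ are represented both by $x^2+z^4$ and by $u^2+23v^2$. Are there infinitely many such primes?

For two quadratic forms, class field theory settles questions of this kind. The primes represented by a form are those with a prescribed Frobenius class in a ring class field, and the Chebotarev density theorem compares any two such conditions. In this way Voight \cite{Voight} found all pairs of positive definite binary quadratic forms that represent \emph{almost the same primes}, meaning the same primes with finitely many exceptions, and proved a conjecture of Jagy and Kaplansky.

Some much sparser polynomials are known to represent infinitely many primes. The first examples were $x^2+z^4$, due to Friedlander and Iwaniec \cite{FI}, and $x^3+2y^3$, due to Heath-Brown \cite{HBprimes}. These were extended to $Q(x,z^2)$ with $Q$ a quadratic form by Xiao \cite{Xiao}, and to binary cubic forms by Heath-Brown and Moroz \cite{HBM}. Such sets of primes have density zero, so the Chebotarev theorem does not apply to them. The sieve methods of these papers start from the distribution of the values of the polynomial in residue classes. A nonabelian splitting condition, such as representability by $u^2+23v^2$, is not given by congruences, and as far as we know no Chebotarev theorem for arbitrary Galois extensions has been proved for any of these sets.

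In this article we prove one for the primes $Q(x,z^2)$. By a \emph{quadratic form} we mean a primitive positive definite form $Q \in \Z[x,y]$. Let $K$ be its imaginary quadratic field. Each representation of a prime $p$ by $Q$ determines a prime $\fp$ of $K$ of norm $p$. Our main result (Theorem \ref{main}) says that the Frobenius class of $\fp$ is subject to Artin reciprocity and to no other constraint.

\begin{thm*}
Let $L/K$ be a finite Galois extension with group $G$, and let $m$ be a sufficiently divisible integer. Restrict $(x,z^2)$ to a residue class modulo $m$ which contains such pairs and on which $Q$ is prime to $m$. Then the classes $\Frob_\fp$ all lie in one coset of the commutator subgroup $G'$. For every conjugacy class $C$ in this coset and every $A>0$,
\[ \sum_{\substack{p=Q(x,z^2) \leq X \\ \Frob_\fp=C}} \log p=\frac{\#C}{\#G'}\,\fc\, X^{3/4}+O\left(\frac{X^{3/4}}{(\log X)^A}\right), \]
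where $\fc>0$ is explicit and independent of $C$.
\end{thm*}

\begin{cor*}
For every number field $E$, a positive proportion of the primes $x^2+z^4$ split completely in $E$ and are norms of integers of $E$. For every $n \geq 1$, infinitely many primes are represented both by $x^2+z^4$ and by $u^2+nv^2$.
\end{cor*}

The proof has one deep input: the Riemann hypothesis for Hecke $L$-functions of finite order, which was established in recent preprints and is stated as Theorem \ref{ERH}. A reader who does not wish to rely on these may read our theorem as a consequence of that hypothesis. The Riemann hypothesis for characters of infinite order is not used.

For binary cubic forms we solve the problem of Jagy and Kaplansky itself (Theorem \ref{cubic}). This result does not depend on Theorem \ref{ERH}.

\begin{thm*}
Among irreducible integral binary cubic forms without a fixed prime divisor, the relation of representing almost the same primes is generated by $GL_2(\Z)$-equivalence and the following operation: replace $F(x,y)$ by $F(x,\ell y)$, where $\ell \in \{2,3,5\}$ does not divide $F(1,0)$ and the integral automorphisms of $F$ act transitively on the points of $\mathbb P^1(\mathbb F_\ell)$ at which $F \neq 0$. At most $7$ inequivalent forms represent almost the same primes, and this bound is attained.
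\end{thm*}

The proof of the main theorem goes as follows. Let $e(y)$ be the error in the expected count of primes $Q(x,y) \leq X$ with given $y$, so that $y$ has size at most $B \asymp X^{1/2}$. We must sum $e(y)$ over the squares. We detect squares by averaging the Jacobi symbol $(y/q)$ over moduli $q$ smaller than $B$ by a power of $\log B$ (\S 3). The function $(x,y) \mapsto (y/q)$ is homogeneous. Hence its expansion in ray class characters involves only about $q$ of the roughly $q^2$ characters modulo $q$, and the Riemann hypothesis bounds its sum over the primes by about $q^{1/2}X^{1/2}$ (\S 4). This is just below $X^{3/4}$, and a twist by an Artin representation costs nothing. The average does not vanish at nonsquares, but Poisson summation expresses what remains by congruences to very small moduli. These are handled by Hecke's classical theory (\S 2). We assemble the proof in \S 5 and treat cubic forms in \S 6.

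The use of Jacobi symbols to detect squares comes from Heath-Brown's square sieve \cite{HBsquare}. The behavior of their averages when $q$ and $y$ are of comparable size was studied by Conrey, Farmer, and Soundararajan \cite{CFS}. Zeros of Hecke $L$-functions were applied to Gaussian primes with a coordinate in a sparse set by Merikoski \cite{Merikoski}.

Along the way we obtain a criterion which may be useful elsewhere (Proposition \ref{squares}): a bounded sequence that satisfies estimates of Siegel--Walfisz and P\'olya--Vinogradov type has mean zero on the squares.

\section{Hecke characters}

This section sets up notation and collects what we need about primes in $K$. General references are \cite{Cox} and \cite[Chapter 5]{IK}.

Let $Q=ax^2+bxy+cy^2$ have discriminant $D=df^2$, where $d<0$ is fundamental. Let $K=\Q(\sqrt d)$ have ring of integers $\OO$, class number $h$, and $w$ roots of unity. Write $\chi=(d/\cdot)$ and $\varphi_K(n)=\#(\OO/n\OO)^*$, and let $\Cl_n$ be the ray class group modulo $n\OO$. If $n \geq 3$, then $\#\Cl_n=h\varphi_K(n)/w$.

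Put $\omega=(b+\sqrt D)/2$ and $\fa=a\OO+\omega\OO$. Since $Q$ is primitive, $\fa\overline{\fa}=a\OO$. Comparing covolumes shows that $M=\Z a+\Z\omega$ has index $f$ in $\fa$. For $(x,y) \in \Z^2$ nonzero,
\[ \fn(x,y)=(ax+\omega y)\fa^{-1} \]
is an integral ideal of norm $Q(x,y)$. It is a prime ideal if $Q(x,y)$ is prime.

\begin{notn} \label{setup}
Let $L/K$ be a finite Galois extension with group $G$. Let $m$ be a positive integer divisible by $2aD$, by the primes ramified in $L/\Q$, and by the conductor of the maximal abelian subextension of $L/K$. Fix $(x_0,y_0) \in \Z^2$ with $Q(x_0,y_0)$ prime to $m$. For large $X$, let $B=(4aX/|D|)^{1/2}$, the largest value of $|y|$ on the ellipse $Q(x,y) \leq X$, and let $\LL=\log B$. Implied constants may depend on $Q$, $L$, $m$, and on exponents denoted $A$, $A'$, $\epsilon$.
\end{notn}

If $(x,y) \equiv (x_0,y_0) \pmod m$, then $(ax+\omega y)/(ax_0+\omega y_0)$ is multiplicatively congruent to $1$ modulo $m$. So all of these ideals $\fn(x,y)$ have the same Artin symbol in $G/G'$. We denote this coset by $\sigma_0G'$.

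The following was proved for Dirichlet $L$-functions by Alp\"oge, with Claude; see \cite{AC} for an account. For general number fields, see \cite[Corollary 21.9]{ERH} and the references there.

\begin{thm} \label{ERH}
Let $\psi$ be a Hecke character of finite order of a number field. Then every zero of $L(s,\psi)$ with $0<\operatorname{Re} s<1$ has $\operatorname{Re} s=1/2$.
\end{thm}

From now on, $\rho$ denotes either the trivial representation of $G$ or an irreducible representation of degree greater than $1$. We put $\delta_\rho=1$ in the first case and $\delta_\rho=0$ in the second. Define
\[ \Lambda_\rho(\fp^k)=\tr\rho(\Frob_\fp^k)\log N\fp \qquad (\fp \nmid m,\ k \geq 1), \]
and let $\Lambda_\rho$ vanish on all other ideals.

A \emph{Hecke character of modulus $n$ and frequency $\nu \in \Z$} is a unitary character $\xi$ of the fractional ideals of $K$ prime to $n$ such that $\xi(\beta\OO)=(\beta/|\beta|)^\nu$ whenever $\beta \equiv 1 \pmod n$ multiplicatively. Those of frequency $0$ are the characters of $\Cl_n$. We put $\delta_\xi=1$ if $\xi$ is trivial and $\delta_\xi=0$ otherwise.

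\begin{lem} \label{PNT}
Let $\xi$ have modulus $n$ and frequency $\nu$. Then
\[ \sum_{\substack{N\fb \leq X \\ (\fb,n)=1}} \Lambda_\rho(\fb)\xi(\fb)-\delta_\rho\delta_\xi X \ll
\begin{cases}
X^{1/2}\log^2(nX), & \text{if } \nu=0; \\
X\LL^{-A}, & \text{if } n,|\nu| \leq \LL^A.
\end{cases} \]
\end{lem}

\begin{proof}
By Brauer's theorem, $\tr\rho=\sum_i n_i\Ind_{H_i}^G\psi_i$ with $n_i \in \Z$ and $\psi_i$ of degree $1$. Let $E_i$ be the fixed field of $H_i$, and consider its Hecke character $\xi_i=\psi_i\cdot(\xi\circ N_{E_i/K})$. Comparing Euler factors away from $mn$, our sum equals
\[ \sum_i n_i\sum_{N\mathfrak B \leq X}\Lambda_{E_i}(\mathfrak B)\xi_i(\mathfrak B)+O(\log^2(nX)), \]
where $\Lambda_{E_i}$ is the von Mangoldt function of $E_i$. The fields $E_i$ are fixed, and the conductor of $\xi_i$ has norm $\ll n^{O(1)}$.

The inner sum has main term $X$ if $\xi_i$ is trivial and has no main term otherwise. If $\nu=0$, then $\xi_i$ has finite order, and the error is $O(X^{1/2}\log^2(nX))$ by Theorem \ref{ERH} and \cite[Theorem 5.15]{IK}. If $\nu \neq 0$, then neither $\xi_i$ nor $\xi_i^2$ is a power of the norm. The classical zero-free region for $L(s,\xi_i)$ (see \cite{Coleman}) then has no exceptional zero, and in the stated range the inner sum is $O(X\LL^{-A})$, as in \cite[Theorem 5.13]{IK}.

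It remains to add up the main terms. If $\xi$ is not a character of $G$, then it is nontrivial on the norms from $L$, so no $\xi_i$ is trivial. If it is, then by Frobenius reciprocity the sum of the $n_i$ with $\xi_i$ trivial is the multiplicity of the trivial representation in $\rho\otimes\xi$. This multiplicity is $\delta_\rho\delta_\xi$.
\end{proof}

\begin{lem} \label{regions}
Let $r \leq \LL^A$ be a multiple of $m$, let $Q(x_1,y_1)$ be prime to $r$, and let $\Omega$ be a convex subset of the ellipse $Q \leq X$. Then
\[ \sum_{\substack{(x,y) \in \Omega \\ (x,y) \equiv (x_1,y_1)\ (r)}}\Lambda_\rho(\fn(x,y))=\frac{\delta_\rho\area(\Omega)}{L(1,\chi)\varphi_K(r)}+O(X\LL^{-A}). \]
\end{lem}

\begin{proof}
Let $n=fr$. The numbers $\alpha=ax+\omega y$ with $(x,y) \equiv (x_1,y_1) \pmod r$ fill up $f$ classes of $\fa$ modulo $n\fa$. Fix one of these classes. For $\nu \in \Z$, consider the function on integral ideals prime to $n$ that sends $\fb$ to $(\alpha/|\alpha|)^\nu$ if $\fa\fb$ has a (necessarily unique) generator $\alpha$ in this class, and to $0$ otherwise. It is a combination, with bounded coefficients, of the $\#\Cl_n$ Hecke characters of modulus $n$ and frequency $\nu$. For $\nu=0$ it is the characteristic function of one ray class.

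Approximate an arc $I$ from above and below by trigonometric polynomials whose degree is a large power of $\LL$. Since $|\Lambda_\rho| \ll \Lambda_1$, Lemma \ref{PNT} shows that for $X' \leq X$ the sector $|\alpha|^2 \leq aX'$, $\arg\alpha \in I$ contributes, over all $f$ classes,
\[ \delta_\rho\,\frac{fw}{h\varphi_K(n)}\,\frac{|I|}{2\pi}X'+O(X\LL^{-A'}) \]
for any $A'$. We have $\varphi_K(n)=f^2\varphi_K(r)$ and $L(1,\chi)=2\pi h/(w\sqrt{|d|})$, and the sector has area $|I|X'/\sqrt{|D|}$ in the $(x,y)$-plane. This proves the lemma for sectors.

In general, cut the disc $|\alpha|^2 \leq aX$ into $P^2$ cells by $P$ equally spaced radii and $P$ equally spaced circles, with $P=\lceil\LL^A\rceil$. The cells that meet the boundary of $\Omega$ have total area $O(X/P)$. Apply the result for sectors to each cell with $A'=3A$, using $|\Lambda_\rho| \ll \Lambda_1$ on the boundary cells.
\end{proof}

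\section{Detecting squares}

This section is elementary and independent of the previous one. For each large $B$, let $e=e_B$ be a complex function supported on the integers $y$ with $0<|y| \leq B$, and bounded uniformly in $B$. As before, $\LL=\log B$ and $m$ is a fixed positive integer. Call an odd integer $q>0$ \emph{exceptional} if $q=q_0q_1^2$ with $q_0$ a squarefree divisor of $m$.

\begin{prop} \label{squares}
Suppose that the following hold.
\begin{enumerate}
\item[(i)] For every $A$, uniformly over all intervals $I$ and all classes $y_1 \bmod r$,
\[ \sum_{\substack{y \in I \\ y \equiv y_1\ (r)}} e(y) \ll B\LL^{-A}. \]
\item[(ii)] Uniformly over all $k \leq B$ and all odd $q \leq B$ that are not exceptional,
\[ \sum_{k \mid y} e(y)\legen{y}{q} \ll (kq)^{1/2}\LL^3. \]
\end{enumerate}
Then $\sum_{z \geq 1}e(z^2) \ll B^{1/2}\LL^{-A}$ for every $A$.
\end{prop}

\begin{proof}
Fix $A$ and a smooth function $W$ supported on $[1,2]$ with $\int W=1$. Put
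\[ H=\LL^A, \qquad J=H^3\LL^8, \qquad R=B/J, \qquad T(y)=\frac1R\sum_{q \text{ odd}}\legen{y}{q}W(q/R). \]
Let $e_k$ be the restriction of $e$ to the multiples of $k$. It satisfies (i) uniformly in $k$.

\emph{The squares.} We have $T(z^2)=\varphi(2z)/(2z)+O(\tau(2z)/R)$, where $\tau$ is the divisor function. Since $2z/\varphi(2z)=2\sum_{k \mid z,\ k \text{ odd}}\mu^2(k)/\varphi(k)$,
\[ \sum_z e(z^2)=2\sum_{k \text{ odd}}\frac{\mu^2(k)}{\varphi(k)}\sum_z e_k(z^2)\frac{\varphi(2z)}{2z}. \]
The terms with $k>H$ contribute $\ll B^{1/2}\sum_{k>H}1/(k\varphi(k)) \ll B^{1/2}/H$. So it suffices to show that for each $k \leq H$,
\begin{equation} \label{goal}
\sum_{z \geq 1}e_k(z^2)T(z^2) \ll \frac{B^{1/2}}{H\LL}.
\end{equation}
We prove this bound for the sum of $e_k(y)T(y)$ over all $y$, and then for the sum over the nonsquares.

\emph{All $y$.} Interchange the sums over $y$ and $q$. By (ii), the $q$ that are not exceptional contribute $\ll (HR)^{1/2}\LL^3=B^{1/2}/(H\LL)$. If $q=q_0q_1^2$ is exceptional, then
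\[ \legen{y}{q}=\legen{y}{q_0}\sum_{j \mid (y,q_1)}\mu(j), \]
so by (i) the sum over $y$ is $\ll \tau(q_1)B\LL^{-A'}$. These $q$ therefore contribute
\[ \ll \frac{B\LL^{-A'}}{R}\sum_{q_1 \leq \sqrt{2R}}\tau(q_1) \ll (BJ)^{1/2}\LL^{1-A'}, \]
which is small enough when $A'$ is large.

\emph{The nonsquares.} If $y \neq 0$ is not a square, write $4y=\Delta l^2$ with $\Delta \neq 1$ a fundamental discriminant and $l \geq 1$. The symbol $(y/q)$, extended by $0$ to even $q$, equals $\chi_\Delta(q)$ if $(q,l)=1$ and is $0$ otherwise. Here $\chi_\Delta=(\Delta/\cdot)$ is primitive of conductor $|\Delta|$, with Gauss sum $\sqrt\Delta$. By M\"obius inversion and Poisson summation,
\[ T(y)=\sum_{j \mid l}\sum_{n \neq 0}\mu(j)\chi_\Delta(jn)\frac{\sqrt\Delta}{j|\Delta|}\,\widehat W\left(\frac{nR}{j|\Delta|}\right). \]
Since $j|\Delta| \leq 4B/l$, the last factor is $\ll J^2/(nl)^2$. Moreover $\sum_{|\Delta| \leq 4B/l^2}|\Delta|^{-1/2} \ll B^{1/2}/l$ and $\sum_{j \mid l}1/j \leq l$. Hence a given pair $(l,n)$ contributes $\ll B^{1/2}J^2/(nl)^2$ to our sum. With $N=J^2H\LL$, the pairs with $\max(l,|n|)>N$ contribute $\ll B^{1/2}/(H\LL)$ in all.

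There remain $O(N^3)$ triples $(l,j,n)$. Put $P=N^3H\LL$, which is still a fixed power of $\LL$. It is enough to show, for each triple and each sign of $\Delta$, that
\begin{equation} \label{dual}
\sum_\Delta e_k(\Delta l^2/4)\legen{\Delta}{jn}|\Delta|^{-1/2}\,\widehat W\left(\frac{nR}{j|\Delta|}\right) \ll \frac{B^{1/2}}{P},
\end{equation}
where $e_k$ vanishes at nonintegers. We may discard the terms with $|\Delta| \leq B/P^2$. An integer $\Delta$ is fundamental if and only if it is congruent to $1$ modulo $4$ or to $8$ or $12$ modulo $16$, and no square of an odd prime divides it. Detect the last condition by $\sum_{t^2 \mid \Delta,\ t \text{ odd}}\mu(t)$. The terms with $t>P$ contribute $\ll \sum_{t>P}B^{1/2}/t^2 \ll B^{1/2}/P$.

For $t \leq P$, split $\Delta$ into classes modulo $16j|n|t^2$. On each class the Kronecker symbol is constant, and $\Delta l^2/4$ runs through an arithmetic progression. The smooth weight in (\ref{dual}) has maximum and total variation $\ll P/B^{1/2}$ on the remaining range of $\Delta$. By (i) and partial summation, each class contributes $\ll PB^{1/2}\LL^{-A'}$. There are $O(N^2P^3)$ classes in all, so (\ref{dual}) follows on taking $A'$ large. This proves (\ref{goal}).
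\end{proof}

\section{Bounding character sums}

We return to Notation \ref{setup}. We define the sequence $e$ to which Proposition \ref{squares} will be applied, and we verify its two hypotheses.

For a prime $p \nmid m$, let
\[ g_p(y)=\frac{p}{\varphi_K(p)}\,\#\{x \bmod p : p \nmid Q(x,y)\}. \]
The number of such $x$ is $p-1-\chi(p)$ if $p \nmid y$, and $p-1$ if $p \mid y$. Since $\varphi_K(p)=(p-1)(p-\chi(p))$, the function $g_p$ has mean $1$, and $g_p(y)=1+O(p^{-2})$ for $p \nmid y$. For nonzero $y \equiv y_0 \pmod m$, put
\[ g(y)=\frac{m}{L(1,\chi)\varphi_K(m)}\prod_{p \nmid m}g_p(y)=g_0\sum_{j \mid y}\eta(j), \]
and put $g(y)=0$ for all other $y$. Here $g_0$ is a constant, and $\eta$ is the multiplicative function supported on squarefree integers prime to $m$ with $\eta(p)=\chi(p)/(p-1-\chi(p))$. Thus
\begin{equation} \label{eta}
\eta(j) \ll j^{-1+\epsilon} \quad\text{and}\quad \sum_{j \leq B}|\eta(j)| \ll \LL.
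\end{equation}
Let $s$ be the number of $z$ modulo $m$ with $z^2 \equiv y_0 \pmod m$.

\begin{lem} \label{means}
Let $m \mid r$, let $y_1 \equiv y_0 \pmod m$, let $I \subset [-B,B]$ be an interval, and let $0 \leq Z \leq B^{1/2}$. Then
\begin{align*}
\sum_{\substack{y \in I \\ y \equiv y_1\ (r)}}g(y)&=\frac{m|I|}{rL(1,\chi)\varphi_K(m)}\prod_{p \mid r,\ p \nmid m}g_p(y_1)+O(B^\epsilon), \\
\sum_{1 \leq z \leq Z}g(z^2)&=\frac{sZ}{L(1,\chi)\varphi_K(m)}+O(B^\epsilon).
\end{align*}
\end{lem}

\begin{proof}
Expand $g$ as a sum over $j \leq B$, and count the multiples of $j$ in the relevant residue classes with error $O(1)$. Then extend the main term to all $j$. By (\ref{eta}) the total error is $O(B^\epsilon)$. The completed series is the product of the local means. In the first sum, the mean of $g_p$ is $g_p(y_1)$ for $p \mid r$ and is $1$ for $p \nmid r$. In the second it is always $1$, because $g_p(z^2)=g_p(z)$.
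\end{proof}

Let $\lambda(y)$ be the length of the interval $\{x \in \R : Q(x,y) \leq X\}$. It is a nonincreasing function of $|y|$ and is $O(B)$. For $0<|y| \leq B$, define
\[ S(y)=\sum_{\substack{x :\ Q(x,y) \leq X \\ (x,y) \equiv (x_0,y_0)\ (m)}}\Lambda_\rho(\fn(x,y)), \qquad e(y)=\frac{S(y)-\delta_\rho\,g(y)\lambda(y)}{B\LL}, \]
and set both equal to $0$ for other $y$. By (\ref{eta}), $e$ is bounded.

\begin{lem} \label{SW}
The sequence $e$ satisfies hypothesis \textup{(i)} of Proposition \ref{squares}.
\end{lem}

\begin{proof}
The bound is trivial for $r>\LL^A$. Otherwise, after splitting the progression, we may assume that $m \mid r$, that $r \leq m\LL^A$, and that $y_1 \equiv y_0 \pmod m$. The terms with $y=0$, and those for which $\fn(x,y)$ is a power of a prime dividing $r$, are negligible. The number of classes $x_1$ modulo $r$ with $x_1 \equiv x_0 \pmod m$ and $Q(x_1,y_1)$ prime to $r$ is
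\[ \frac rm\prod_{p \mid r,\ p \nmid m}\frac{\varphi_K(p)g_p(y_1)}{p^2}=\frac{m\varphi_K(r)}{r\varphi_K(m)}\prod_{p \mid r,\ p \nmid m}g_p(y_1). \]
Apply Lemma \ref{regions} to each of them, with exponent $2A+1$ and with $\Omega$ the part of the ellipse where $y \in I$. We obtain
\[ \sum_{\substack{y \in I \\ y \equiv y_1\ (r)}}S(y)=\frac{\delta_\rho\,m}{rL(1,\chi)\varphi_K(m)}\prod_{p \mid r,\ p \nmid m}g_p(y_1)\int_I\lambda(y)\,dy+O(X\LL^{-A}). \]
By Lemma \ref{means} and partial summation, the sum of $\delta_\rho g(y)\lambda(y)$ has the same main term, with error $O(B^{1+\epsilon})$.
\end{proof}

The next proposition is the step where the full strength of Theorem \ref{ERH} is needed.

\begin{prop} \label{PV}
The sequence $e$ satisfies hypothesis \textup{(ii)} of Proposition \ref{squares}.
\end{prop}

\begin{proof}
Let $n=fmkq$. For $\alpha \in \fa$, put $\theta(\alpha)=(y/q)$ if $\alpha=ax+\omega y \in M$ with $(x,y) \equiv (x_0,y_0) \pmod m$ and $k \mid y$. Put $\theta(\alpha)=0$ otherwise. Since $n\fa \subset mkqM$, the function $\theta$ is periodic modulo $n\fa$. Hence for integral ideals $\fb$ prime to $n$,
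\[ \Theta(\fb)=\sum_{\alpha\OO=\fa\fb}\theta(\alpha) \]
depends only on the class of $\fb$ in $\Cl_n$. We have $|\Theta| \leq 6$ and
\[ \sum_{k \mid y}S(y)\legen{y}{q}=\sum_{\substack{N\fb \leq X \\ (\fb,n)=1}}\Theta(\fb)\Lambda_\rho(\fb)+O(\LL^2). \]

Expand $\Theta=\sum_\xi\widehat\Theta(\xi)\xi$ in characters of $\Cl_n$. Let $u \in \Z$ be prime to $n$, with $u \equiv 1 \pmod m$. Then $\theta(u\alpha)=(u/q)\theta(\alpha)$, and so $\Theta(u\fb)=(u/q)\Theta(\fb)$. It follows that $\widehat\Theta(\xi)=0$ unless
\begin{equation} \label{homog}
\xi(u\OO)=\legen{u}{q} \quad\text{for all such } u.
\end{equation}
The classes of these ideals $u\OO$ form a subgroup of $\Cl_n$ of order at least $\varphi(n)/(6\varphi(m))$, while $\#\Cl_n \leq hn^2$. So the number of $\xi$ satisfying (\ref{homog}) is $\ll n^2/\varphi(n) \ll n\LL$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[ \sum_\xi|\widehat\Theta(\xi)| \ll (n\LL)^{1/2}. \]
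As $q$ is not exceptional, some prime not dividing $m$ occurs in $q$ to an odd power. Hence $(u/q)=-1$ for some $u$ as above, and the trivial character does not satisfy (\ref{homog}). Lemma \ref{PNT} with $\nu=0$ now gives
\[ \sum_{k \mid y}S(y)\legen{y}{q} \ll (kq)^{1/2}B\LL^{5/2}. \]

It remains to treat $g(y)\lambda(y)$. We claim that for every $t \geq 1$ and every interval $I$,
\[ \sum_{\substack{y \in I,\ t \mid y \\ y \equiv y_0\ (m)}}\legen{y}{q} \ll q^{1/2}\LL. \]
Indeed, $y/t$ runs through at most $m$ classes modulo $m$. In each class, remove the common factor with $m$ and detect the resulting reduced class by characters whose modulus divides $m$. The product of such a character with $(\cdot/q)$ is nonprincipal, so the P\'olya--Vinogradov inequality proves the claim. Now take $t=\operatorname{lcm}(j,k)$ and sum over $j$ with weight $\eta(j)$. By (\ref{eta}) and partial summation,
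\[ \sum_{k \mid y}g(y)\lambda(y)\legen{y}{q} \ll q^{1/2}B\LL^2. \]
Dividing the two bounds by $B\LL$ completes the proof.
\end{proof}

\section{Finding the common primes}

We can now prove the main result. Let $\kappa$ be the area of the region $\{(x,z) \in \R^2 : z>0,\ Q(x,z^2) \leq 1\}$, and put
\[ \fc=\frac{s\kappa}{L(1,\chi)\varphi_K(m)}. \]
This constant is positive if and only if $y_0$ is a square modulo $m$.

\begin{thm} \label{main}
In Notation \ref{setup}, let $C$ be a conjugacy class of $G$ contained in $\sigma_0G'$. Then for every $A>0$,
\[ \sum\log Q(x,z^2)=\frac{\#C}{\#G'}\,\fc\,X^{3/4}+O\left(\frac{X^{3/4}}{(\log X)^A}\right), \]
where the sum is over the integers $x$ and $z \geq 1$ such that $(x,z^2) \equiv (x_0,y_0) \pmod m$, the value $Q(x,z^2) \leq X$ is prime, and $\Frob_{\fn(x,z^2)}=C$.
\end{thm}

\begin{proof}
By Lemma \ref{SW} and Proposition \ref{PV}, we may apply Proposition \ref{squares} to $e$. By Lemma \ref{means} and partial summation, $\sum_{z \geq 1}g(z^2)\lambda(z^2)=\fc X^{3/4}+O(B^{1+\epsilon})$. Therefore
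\begin{equation} \label{rho}
\sum_{\substack{z \geq 1,\ Q(x,z^2) \leq X \\ (x,z^2) \equiv (x_0,y_0)\ (m)}}\Lambda_\rho(\fn(x,z^2))=\delta_\rho\,\fc\,X^{3/4}+O(X^{3/4}\LL^{-A}).
\end{equation}
There are $O(X^{1/2})$ prime power ideals whose norm is at most $X$ and is not prime, and each arises from at most $6$ pairs $(x,z)$. So we may restrict (\ref{rho}) to prime values of $Q(x,z^2)$.

The class function $1_C-(\#C/\#G')1_{\sigma_0G'}$ is orthogonal to the characters of degree $1$. It is therefore a linear combination of irreducible characters of degree greater than $1$. Since $1_{\sigma_0G'}$ equals $1$ on every Frobenius class in our sum, the theorem follows from (\ref{rho}).
\end{proof}

\begin{cor} \label{split}
Suppose that $Q(1,0)=1$, and let $E$ be a number field. Then for large $X$ there are $\gg X^{3/4}/\log X$ primes $Q(x,z^2) \leq X$ that split completely in $E$ and are norms of integers of $E$. They form a positive proportion of all primes $Q(x,z^2)$.
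\end{cor}

\begin{proof}
Let $L$ be a Galois extension of $\Q$ containing $K$ and the narrow Hilbert class field of $E$. Take $(x_0,y_0)=(1,0)$. Then $\fn(1,0)=\OO$, so $\sigma_0G'=G'$, and we may take $C=\{1\}$. The primes counted by Theorem \ref{main} split completely in $L$, and each is counted a bounded number of times. Their prime factors in $E$ have totally positive generators. Summing the theorem over all residue classes and all $C$ shows that the total number of primes $Q(x,z^2) \leq X$ is $O(X^{3/4}/\log X)$.
\end{proof}

Taking $E$ to be the ring class field of discriminant $-4n$, we obtain primes represented by $u^2+nv^2$ \cite[Theorem 9.4]{Cox}. For other pairs of forms we have the following local criterion.

\begin{cor} \label{twoforms}
Let $Q'$ be a quadratic form of discriminant $D'$ whose genus class field does not contain $K$. Then $Q(x,z^2)$ and $Q'(u,v)$ represent infinitely many common primes if and only if they represent a common class in $(\Z/D'\Z)^*$.
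\end{cor}

\begin{proof}
The condition is clearly necessary. Conversely, let $R'$ be the ring class field of discriminant $D'$, and let $\sigma \in \Cl(D') \subset \Gal(R'/\Q)$ correspond to $Q'$. A prime $p \nmid D'$ is represented by $Q'$ if and only if its Frobenius class in $\Gal(R'/\Q)$ is $\{\sigma,\sigma^{-1}\}$, and the genus class field is the largest subfield of $R'$ abelian over $\Q$ \cite[\S 2]{Voight}. So for $L=KR'$ we have $G \cong \Gal(R'/\Q)$ and $G'=\Cl(D')^2$.

Choose $m$ divisible by $D'$, and let $Q(x_0,z_0^2)$ lie in the common class. Since $Q(1,0)$, $Q(0,1)$, and $Q(1,1)$ have no common factor, we may arrange by the Chinese remainder theorem that $Q(x_0,z_0^2)$ is prime to $m$. Take $y_0=z_0^2$. By genus theory \cite[\S\S 2--3]{Cox}, a prime in the common class is represented by the genus of $Q'$, so $\sigma_0G'=\sigma\Cl(D')^2$. Apply Theorem \ref{main} with $C=\{\sigma,\sigma^{-1}\}$.
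\end{proof}

\begin{rmk}
The proof of Proposition \ref{PV} uses that $\OO^*$ is finite. For an indefinite form $Q$, or for a binary cubic form, the corresponding expansion involves characters of infinite order and large conductor. We do not obtain a Chebotarev theorem in those cases.
\end{rmk}

\section{Cubic forms that represent almost the same primes}

In this section, a \emph{cubic form} is an irreducible homogeneous cubic $F \in \Z[x,y]$ whose values have no common prime divisor. We write $F_1 \sim F_2$ if $F_1$ and $F_2$ represent almost the same primes.

Let $\Gamma$ be the stabilizer of $F$ in $GL_2(\Q)$. It acts faithfully on the three roots of $F$ and commutes with the transitive action of the Galois group. So $\#\Gamma$ is $1$ or $3$.

\begin{defn}
Let $\ell$ be a prime. An \emph{$\ell$-lift} of $F$ is the restriction of $F$ to a lattice $\Z v+\ell\Z^2$ with $\ell \nmid F(v)$. The form $F$ is \emph{transitive at $\ell$} if $\Gamma \cap GL_2(\Z)$ acts transitively on the lines of $\mathbb F_\ell^2$ on which $F$ is nonzero.
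\end{defn}

There are at least $\ell-2$ such lines, so transitivity forces $\ell \leq 5$. If $F$ is transitive at $\ell$, then $F$ and its $\ell$-lift evidently represent the same primes other than $\ell$.

\begin{thm} \label{cubic}
The relation $\sim$ is generated by $GL_2(\Z)$-equivalence and by passage from a form transitive at $\ell$ to its $\ell$-lift. Each class under $\sim$ contains at most $7$ inequivalent forms.
\end{thm}

Fouvry and Koymans \cite{FK} classified the binary forms that represent the same \emph{integers}. As in their work, we pass from points on the surface $F_1=F_2$ to a question about lattices. We need two results.

\begin{prop}[Heath-Brown and Moroz \cite{HBM}] \label{HBM}
Let $F$ be a cubic form, and let $F(v_0)$ be prime to $r$. Then for some $c>0$ and all large $B$, there are $\gg B^2(\log B)^{-c}$ vectors $v \equiv v_0 \pmod r$ with $|v| \leq B$ and $|F(v)|$ prime.
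\end{prop}

\begin{prop}[Heath-Brown {\cite[Theorem 6]{HBsurfaces}}] \label{surface}
An absolutely irreducible cubic surface in $\mathbb P^3$ has $O(B^{52/27+\epsilon})$ rational points of height at most $B$ that do not lie on its lines.
\end{prop}

\begin{lem} \label{rational}
Suppose $F_1 \sim F_2$, and let $F_1(v_0)$ be prime to $r$. Then there exist $v \equiv v_0 \pmod r$ and $\gamma \in GL_2(\Q)$ such that $F_2\circ\gamma=F_1$ and $\gamma v \in \Z^2$.
\end{lem}

\begin{proof}
For all but $O(B)$ of the vectors $v$ in Proposition \ref{HBM}, there is a primitive vector $v'$ with $F_2(v')=F_1(v) \ll B^3$. By Thue's approximation theorem, $|v'| \leq B^{O(1)}$.

Suppose $Y<|v'| \leq 2Y$ with $Y \geq B^{31/30}$. Then $v'$ makes an angle $O(B^3/Y^3)$ with a real line on which $F_2$ vanishes. Distinct primitive vectors of this size make angles $\gg Y^{-2}$, so there are $O(B^3/Y+1)$ such $v'$. A given prime has $O(\log^2B)$ representations by $F_1$ with $|v| \leq B$, since the cubic field has at most three ideals of that norm and has unit rank at most $2$. So we may discard the $v$ for which $|v'|>B^{31/30}$.

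The surface $F_1(v)=F_2(v')$ is smooth, and $(31/30)(52/27)<2$. By Proposition \ref{surface}, almost all of the remaining points $(v,v')$ lie on its $27$ lines. A line with two rational points is defined over $\Q$. As $F_1$ and $F_2$ have no nontrivial rational zeros, such a line is the graph of an element $\gamma$ as required.
\end{proof}

So we may fix $F$ on $\Q^2$ and vary the lattice. We consider only lattices $M \subset \Q^2$ on which $F$ restricts to a cubic form; their $\Gamma$-orbits correspond to $GL_2(\Z)$-classes of forms. Put
\[ M_p=M\otimes\Z_p, \qquad U_p(M)=\{v \in M_p : F(v) \in \Z_p^*\}, \qquad U(M)=\prod_pU_p(M). \]
Let $n_p(M) \geq \max(1,p-2)$ be the number of lines of $M/pM$ on which $F$ is nonzero.

\begin{cor} \label{adelic}
If $F|_M \sim F|_{M'}$, then $\Gamma U(M)=\Gamma U(M')$.
\end{cor}

\begin{proof}
Choose $r$ such that $rM \subset \gamma M' \subset r^{-1}M$ for all $\gamma \in \Gamma$. Given $u \in U(M)$, Lemma \ref{rational} provides $v \in M$ congruent to $u$ modulo $r$ and lying in some $\gamma M'$. Then $u \in \gamma U(M')$. The reverse inclusion follows by symmetry.
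\end{proof}

\begin{lem} \label{nested}
Suppose $v \in U_p(M) \cap U_p(M')$ and $M_p \neq M'_p$. Then, after interchanging $M$ and $M'$ if necessary, $M'_p=\Z_pv+p^jM_p$ for some $j \geq 1$. In this case $n_p(M')=p$ and
\[ \vol U_p(M)/\vol U_p(M')=n_p(M)p^{j-1}. \]
\end{lem}

\begin{proof}
Write $F=F(v)\,N\circ\iota$, where $\iota$ is a linear embedding of $\Q_p^2$ in an \'etale cubic $\Q_p$-algebra with norm $N$, and $\iota(v)=1$. Extend $v$ to a basis $v,v'$ of $M_p$. The polynomial $F(xv+v')/F(v)$ is monic with coefficients in $\Z_p$, so $\iota(v')$ is integral. Thus $M_p$, and likewise $M'_p$, lies in the preimage of the maximal order. The sublattices of this preimage that contain the primitive vector $v$ form a chain, which gives the first statement. The others follow from $U_p(M')=\Z_p^*v+p^jM_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Write $M \approx M'$ if $U(M)=U(M')$. By Lemma \ref{nested}, two distinct local lattices have the same set $U_p$ only if the larger has $n_p=1$ and the smaller is its $p$-lift, which has $n_p=p$. This requires $p \leq 3$. So a class under $\approx$ has at most $4$ members, and they are connected by lifts of the allowed kind. By Corollary \ref{adelic}, this proves the theorem for every class under $\sim$ that consists of a single class under $\approx$ and its $\Gamma$-translates.

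In any other class, $\Gamma=\langle\gamma\rangle$ has order $3$, and there are lattices with $\Gamma U(M)=\Gamma U(M')$ such that $U(M)$ is not a translate of $U(M')$. Call $M$ \emph{stable at $p$} if $\gamma M_p=M_p$. Since $\det\gamma=1$, Lemma \ref{nested} shows that
\begin{equation} \label{disjoint}
\text{if $M$ is not stable at $p$, then the three sets $\gamma^iU_p(M)$ are disjoint.}
\end{equation}

We claim that $\Gamma U(M)=U(M^0)$ for a lattice $M^0$ that is stable at every prime. If $U(M)$ met only one of the sets $\gamma^iU(M')$, then each would contain the other. So we may assume that $U(M)$ meets both $U(M')$ and $\gamma U(M')$. Suppose $M'$ is not stable at $p$. By (\ref{disjoint}), $M_p$ is contained in neither $M'_p$ nor $\gamma M'_p$, so by Lemma \ref{nested} it contains both. Then $U_p(M)$ meets $\gamma U_p(M)$, and so $M$ is stable at $p$.

Thus the sets $\Sigma$ and $\Sigma'$ of primes at which $M$ and $M'$ are not stable are disjoint. Let $M^0_p$ be a stable one of $M_p$ and $M'_p$. Projecting to the $p$-th factor gives $U_p(M^0)=\Gamma U_p(M)=\Gamma U_p(M')$. Now $\Gamma U(M)=\Gamma U(M')$ is a nonempty subset of $U(M^0)$. Membership in it depends only on the coordinates in $\Sigma$, and also only on those in $\Sigma'$. Hence it is all of $U(M^0)$, as claimed.

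The element $\gamma$ permutes the three lines modulo $2$ cyclically, so $n_2(M^0)=3$. It follows that $U_p(M^0)$ determines the local lattice for $p \neq 3$, and allows at most two for $p=3$. In particular, the class contains at most $2$ lattices that are stable everywhere, and they are related to $M^0$ by $\approx$.

Finally, let $M$ be any other lattice in the class. By (\ref{disjoint}), the set $U(M)$ has relative measure $1/3$ in $U(M^0)$. Also, $U_p(M)$ equals $U_p(M^0)$ if $M$ is stable at $p$, and has relative measure $1/3$ in it otherwise. So $M$ fails to be stable at exactly one prime $\ell$. By Lemma \ref{nested},
\[ M_\ell=\Z_\ell v+\ell^jM^0_\ell \quad\text{with}\quad n_\ell(M^0)\ell^{j-1}=3. \]
Hence $\ell \in \{2,3,5\}$. There are three local lattices of this shape, and they form one $\Gamma$-orbit. Either $j=1$, or else $\ell=3$, $j=2$, and $n_3(M^0)=1$. In the latter case we may replace $M^0$ by its unique $3$-lift, which is stable, and then $j=1$. So $M^0$ is transitive at $\ell$, and $M$ is related by $\approx$ to an $\ell$-lift of $M^0$.

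Up to $\Gamma$, there are at most $2$ such lattices $M$ for $\ell=2$, one for $\ell=3$, and $2$ for $\ell=5$. Together with the stable lattices, this gives at most $7$.
\end{proof}

\begin{exm}
The form
\[ F=43x^3+132x^2y+89xy^2+15y^3 \]
is irreducible modulo $2$ and is fixed by $(x,y) \mapsto (x+y,-3x-2y)$. The orbit of $(1,0)$ is $\{(1,0),(1,-3),(-2,3)\}$. We have $F \equiv x(x^2-y^2) \pmod 3$ and $F \equiv -x(y-3x)(y-4x) \pmod 5$. So if $F(x,y)$ is prime to $30$, then $3 \mid y$, and the orbit of $(x,y)$ contains a vector with $2 \mid y$, one with $5 \mid y$, and one with $9 \mid y$. Therefore the seven forms
\[ F(x,ry), \qquad r \in \{1,2,3,5,6,9,15\}, \]
represent the same primes greater than $5$. Their discriminants are distinct, so the bound in Theorem \ref{cubic} is attained.
\end{exm}

\end{document}
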